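\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}

\title{Near-integrability of periodic Klein-Gordon lattices of any length and any mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that KAM tori have positive density at the equilibrium of the periodic Klein-Gordon chain for every number of particles and every value of the mass parameter. The density is one outside a finite set of masses, which contains no integer. We also obtain positive density for lattices of any dimension whose sides have no small prime factors, for all but finitely many masses. The positive density results do not need an integrable normal form. The modes are excited one at a time, and the divisors and the twist are controlled 2-adically.
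\end{abstract}

\section{Introduction}

Let $\Gamma=\Z/n_1\Z\times\dots\times\Z/n_d\Z$ with $n_i\ge2$, let $e_1,\dots,e_d$ be its standard generators, and put $N=|\Gamma|$. We consider the periodic Klein-Gordon (KG) lattice
\begin{equation}\label{H}
H=\sum_{j\in\Gamma}\Big[\frac{p_j^2}{2}+\frac12\sum_{i=1}^d(q_{j+e_i}-q_j)^2+V(q_j)\Big]
\end{equation}
near its equilibrium $q=p=0$. For $d=1$ we speak of a chain and write $n=N$. The standing assumptions are:
\begin{itemize}
\item $V$ is real analytic near $0$ and $V(x)=\frac a2x^2+\frac b2x^4+O(x^5)$;
\item $a>0$ and $b\ne0$.
\end{itemize}
{\bf Remark 1.} This includes the $\phi^4$ potentials of either sign and the sine-Gordon potential. We call $a$ the mass. No arithmetic condition is imposed on it.

\vspace{2ex}

Motivated by Rink's work on the FPU chain \cite{Rink}, Christov \cite{Ch1} computed the fourth order normal form of the chain for $n\le6$ and irrational $a$. He found it integrable, and KAM non-degenerate for $n\le5$. In \cite{Ch2} he took $a=1$ and obtained integrability for all $n$, and non-degeneracy for odd $n$ and for $n=2,4$. For general $n$ these results rest on an assertion about the absence of further fourth order resonances, which is stated there without proof. It is also noted in \cite{Ch2} that such resonances do occur for some irrational $a$. The resonant quartets of even chains are discussed in \cite{PCB}, and for the FPU chain in \cite{HK}. To our knowledge, the KAM problem has remained open for even $n\ge6$, for the resonant masses, and for $d\ge2$.

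By a KAM torus we mean an analytic Lagrangian invariant torus carrying a Diophantine linear flow. Let $\mathcal K$ be the union of all of them and $B_R$ the ball of radius $R$ about the equilibrium. The {\it density} of the KAM tori is
$$
\liminf_{R\to0}\ \mathrm{vol}(\mathcal K\cap B_R)/\mathrm{vol}(B_R),
$$
where $\mathrm{vol}$ is inner Lebesgue measure. Our main result has no exceptional cases.

\begin{thm}\label{th1}
For every $n\ge2$, every $a>0$ and every $b\ne0$, the KAM tori of the periodic KG chain have positive density.
\end{thm}

For all but finitely many masses more is true.

\begin{thm}\label{th2}
For every $n\ge2$ there is a finite set $E_n\subset\Q(\cos\frac{2\pi}n)$, containing no algebraic integer, with the following property. If $a\notin E_n$, the fourth order normal form of the chain is completely integrable and satisfies Kolmogorov's condition almost everywhere, and the KAM tori have density one.
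\end{thm}

Since $E_6\subset\Q$, this settles the case of six particles left open in \cite{Ch1}. Since $1\notin E_n$, it makes the normal form of \cite{Ch2} unconditional and extends its non-degeneracy to all even $n$.

In higher dimension the normal form contains many overlapping resonances, such as $(\alpha,\beta)+(-\alpha,\gamma)=(-\alpha,\beta)+(\alpha,\gamma)$. We can nevertheless treat a large class of boxes, including cubic ones.

\begin{thm}\label{th3}
Let $d\ge2$ and suppose that every prime factor of $N$ exceeds $4^d$. Then the KAM tori of (\ref{H}) have positive density for all $a>0$ outside a finite set. This set contains no transcendental number and no rational number with even denominator.
\end{thm}

To prove positive density we excite the modes one after another, each much more weakly than the preceding ones. Every step changes the quartic coefficients of the remaining modes by amounts that are not small as real numbers. They are small 2-adically, however, provided that $a$ is 2-adically large. For the chain, we show that the troublesome resonances occur only at such masses.

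Adding modes at separated scales is an idea of P\"oschel \cite{Po}. It has been developed for parameter-free Schr\"odinger equations on the circle, most recently by Bernier and Procesi \cite{BP}. Congruences were used to verify a twist condition for the Schr\"odinger equation by M. and C. Procesi \cite{PP}. For Theorem \ref{th2} we use Kn\"orrer's idea of testing Kolmogorov's condition at a singular fibre \cite{Kn,Zung}, together with complex continuation of the actions in the spirit of Horozov \cite{Ho}.

Section 2 sets up the normal form and analyses its resonances. The three theorems are proved in Section 3, and Section 4 lists what remains open. One step in the proof of Theorem \ref{th2} concerns periods of elliptic curves and is deferred to the Appendix.

\section{Resonances and normalization}

We use the KAM theorem in the following form \cite[Theorem 1]{BC}.

\vspace{1ex}
\noindent{\bf KAM theorem.} {\it Let $D\subset\R^N$ be bounded. Let $h$ be real analytic, with a holomorphic extension and bounded Hessian on the complex $r$-neighbourhood $D_r$ of $D$, and let $\inf_D|\det h''|>0$. Fix $0<s\le1$. There are $\eta_0,C_0>0$ with the following property. If $\beta\in\R^N$ and $f$ is real analytic with $|f|\le\eta\le\eta_0$ on $D_r\times\{|\mathrm{Im}\,\theta|<s\}$, then the KAM tori of $\beta\cdot I+h(I)+f(I,\theta)$ fill $D\times\T^N$ up to a set of measure at most $C_0\sqrt\eta$.}
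\vspace{1ex}

The constants do not depend on $\beta$, because in \cite{BC} they involve the integrable part only through its Hessian.

The modes are labelled by $\Gamma^*=\{k\in(\R/2\pi\Z)^d: n_ik_i=0\}$ and have frequencies
$$
\omega_k=\sqrt{a+\lambda_k},\qquad \lambda_k=\sum_{i=1}^d(2-2\cos k_i).
$$
Introduce complex phonons by $q_j=\sum_k(2N\omega_k)^{-1/2}(z_ke^{ik\cdot j}+\bar z_ke^{-ik\cdot j})$ and write $z_k=\sqrt{I_k}\,e^{-i\theta_k}$. Then
$$
H_2=\sum\omega_kI_k,\qquad \{F,G\}=-i\sum(F_{z_k}G_{\bar z_k}-F_{\bar z_k}G_{z_k}).
$$
From $\sqrt{\lambda_{k+l}}\le\sqrt{\lambda_k}+\sqrt{\lambda_l}$ and $a>0$ we get $\omega_{k+l}<\omega_k+\omega_l$. So the only resonant monomials in $\sum q_j^4$ are $z_kz_l\bar z_r\bar z_s$ with
\begin{equation}\label{res}
k+l=r+s,\qquad \omega_k+\omega_l=\omega_r+\omega_s .
\end{equation}
One step of normalization gives an analytic symplectic map $\Psi_0$, tangent to the identity, such that $H\circ\Psi_0=H_2+\kappa Z+O(|z|^5)$. Here $\kappa=3b/(4Na)$ and
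\begin{equation}\label{Z}
Z=\sum_{(\ref{res})}w_kw_lw_rw_s\,z_kz_l\bar z_r\bar z_s,\qquad w_k=\sqrt{\omega_0/\omega_k}.
\end{equation}

{\bf Definition.} A solution of (\ref{res}) is {\it accidental} if $\{\omega_k,\omega_l\}\ne\{\omega_r,\omega_s\}$. For the chain, $E_n$ is the set of $a>0$ for which an accidental solution exists. A {\it triad} is a triple $(r,s;r+s)$ with $r,s\ne0$ and $\omega_0+\omega_{r+s}=\omega_r+\omega_s$. Every triad gives an accidental solution.

\vspace{1ex}

By a {\it valuation} we mean an extension $v:\C\to\R\cup\{\infty\}$ of the 2-adic valuation of $\Q$, with $v(2)=1$. Valuations exist, and for a given transcendental $a$ one can be chosen with $v(a)<0$. We put $\mathcal O=\{v\ge0\}$ and $\m=\{v>0\}$, and all congruences are modulo $\m$. The $\lambda_k$ are algebraic integers, so they lie in $\mathcal O$.

For a root of unity $\zeta\ne1$, the number $v(1-\zeta)$ equals $2^{1-j}$ if $\zeta$ has order $2^j$, and $0$ if the order is not a power of two. Hence
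\begin{equation}\label{val}
v(2\sin\tfrac\vartheta2)=v(2\cos\tfrac\vartheta2)\le\tfrac12\qquad(\vartheta\in\pi\Q\setminus\pi\Z),
\end{equation}
and the value $\frac12$ is attained only if $e^{i\vartheta}=\pm i$.

\begin{prop}\label{pr1}
Let $d=1$.

(i) The set $E_n$ is finite and lies in $\Q(\cos\frac{2\pi}n)$. If $a\in E_n$, then $v(a)\le-\frac32$ for every valuation.

(ii) In a triad, with $r,s\in(-\pi,\pi]$, the numbers $r$ and $s$ have the same sign and $|r+s|<\pi$.
\end{prop}

\begin{proof}
Take an accidental solution and put $S=\omega_k+\omega_l$. Choose real representatives $k,l=\frac\vartheta2\pm x$ and $r,s=\frac\vartheta2\pm x'$. Since $\omega_k-\omega_l=(\lambda_k-\lambda_l)/S$, we have
\begin{equation}\label{aS}
4a+2(\lambda_k+\lambda_l)=S^2+(\lambda_k-\lambda_l)^2/S^2,
\end{equation}
and the same identity holds for $r,s$. Here
$$
\lambda_k+\lambda_l=4-4\cos\tfrac\vartheta2\cos x,\qquad \lambda_k-\lambda_l=4\sin\tfrac\vartheta2\sin x .
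$$
We have $\cos x\ne\cos x'$, since otherwise $\{k,l\}=\{r,s\}$. Subtracting the two identities and dividing by $\cos x-\cos x'$ gives
\begin{equation}\label{S}
S^2\cos\tfrac\vartheta2=2\sin^2\tfrac\vartheta2\,(\cos x+\cos x')=4\sin^2\tfrac\vartheta2\,\cos\tfrac{k-r}2\,\cos\tfrac{k-s}2 .
\end{equation}
If $\cos\frac\vartheta2=0$, then $\cos x=-\cos x'$ and $\{\lambda_k,\lambda_l\}=\{\lambda_r,\lambda_s\}$, which is excluded. So no factor in (\ref{S}) vanishes. As $k\ne r,s$ in $\Gamma^*$, none of $\vartheta$, $k-r$, $k-s$ is a multiple of $\pi$.

In particular $\lambda_k+\lambda_l\ne\lambda_r+\lambda_s$. The two identities (\ref{aS}) then express $S^2$, and hence $a$, rationally in the four $\lambda$'s. This proves the first claim of (i).

Let $\nu_0,\nu_1,\nu_2\le\frac12$ be the numbers (\ref{val}) for $\vartheta$, $k-r$, $k-s$. By (\ref{S}),
$$
v(S^2)=\nu_0+\nu_1+\nu_2-1\le\tfrac12,
$$
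and therefore
$$
v\big((\lambda_k-\lambda_l)^2/S^2\big)-v(S^2)=2(1-\nu_1-\nu_2)+2v(2\sin x).
$$
This difference is positive. Indeed, if $\nu_1=\nu_2=\frac12$, then $2x=(k-r)+(k-s)$ is a multiple of $\pi$, so $2\sin x\in\{0,\pm2\}$. Thus the right side of (\ref{aS}) has valuation at most $\frac12$. Since $v(2\lambda_k+2\lambda_l)\ge1$, we get $v(4a)\le\frac12$.

For (ii), take $k=0$ and $\vartheta=l=r+s$ in (\ref{S}). It becomes
$$
1-\tan\tfrac r2\tan\tfrac s2=\frac{\lambda_l}{S^2}=\frac{\omega_l-\omega_0}{\omega_l+\omega_0}\in(0,1),
$$
which gives the claim.
\end{proof}

{\bf Remark 2.} By (i), $1\notin E_n$. This proves the assertion of \cite{Ch2} for quadruples with $k+l=r+s$, the only ones that enter the normal form. On the other hand, $E_n\ne\emptyset$ for every $n\ge5$: with $r=2\pi/n$, the function $\omega_0+\omega_{2r}-2\omega_r$ is negative for small $a$ and positive for large $a$. For $n=5$ it vanishes at the irrational value $a=(15\sqrt5-25)/16$, where the normal form has terms not listed in \cite{Ch1}.

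\section{Lattices of arbitrary size}

\subsection{Chains without accidental resonances}

Let $d=1$ and $a\notin E_n$. In a non-accidental solution of (\ref{res}) we may assume $r=\pm k$ and $s=\pm l$. Then either $\{r,s\}=\{k,l\}$, or $l=\pi-k$ and $(r,s)=(-k,-l)$. Put $x_k=w_k^2I_k$ and $M=\sum x_k$.

If $n$ is even, each $k\in(0,\frac\pi2)$ and $k'=\pi-k$ define a {\it quartet} $\{\pm k,\pm k'\}$ and a Hamiltonian
\begin{equation}\label{Qk}
Q_k=-(x_k^2+x_{-k}^2+x_{k'}^2+x_{-k'}^2)+8w_k^2w_{k'}^2\,\mathrm{Re}(z_kz_{k'}\bar z_{-k}\bar z_{-k'}).
\end{equation}
If $4\mid n$, write $z_\pm=z_{\pm\pi/2}$ and $w=w_{\pi/2}$. The terms of $Z$ in $z_\pm$ alone are
\begin{equation}\label{top}
w^4\big(I_+^2+I_-^2+4I_+I_-+2\,\mathrm{Re}\,z_+^2\bar z_-^2\big)=w^4\big((J_1+J_2)^2+(J_1-J_2)^2\big).
\end{equation}
Here $J_{1,2}=\frac12|z_+\pm z_-|^2$ are the actions of two standing waves, and $J_1+J_2=I_++I_-$. Altogether
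$$
Z=2M^2+Q_0+\sum_{\text{quartets}}Q_k,\qquad Q_0=-\sum_{i=1}^pm_i^2+w^4(J_1-J_2)^2 .
$$
The $m_i$ are the $x_k$ with $k\ne\pm\frac\pi2$ outside the quartets, together with $w^2(J_1+J_2)$. Terms in $J_{1,2}$ are present only if $4\mid n$. Let $M_0=\sum m_i$, and let $M_k$ be the sum of the four $x$'s of a quartet, so that $M=M_0+\sum M_k$.

The next statement is proved in the Appendix.

\begin{prop}\label{pr2}
The Hamiltonian $Q_k$ is completely integrable, and $I_k+I_{-k}$, $I_{k'}+I_{-k'}$ are linear functions of its actions. For every $\sigma\in\R$, the Hessian determinant of $Q_k+\sigma M_k^2$ in the actions does not vanish identically on any open set.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th2}]
The claims about $E_n$ follow from Proposition \ref{pr1}. The blocks $Q_0,Q_k$ depend on disjoint sets of variables, and $M$ and $H_2$ are linear in their actions. So the normal form is integrable, and analytic action-angle charts cover an open set of full measure.

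In such a chart $Z''=Q_0''\oplus\bigoplus Q_k''+4\,dM\otimes dM$. The first diagonal block is the Hessian of $Q_0+2M_0^2$. Its determinant is a non-zero multiple of $1-2p$, so it is invertible. Its Schur complement is
$$
\bigoplus Q_k''+2\sigma\,d(M-M_0)\otimes d(M-M_0)
$$
for some real $\sigma$. By Proposition \ref{pr2} we can fix the actions of the first quartet so that the first block of this matrix is invertible. The next Schur complement has the same form, with a new constant $\sigma$, and we continue. Thus $\det Z''$ is not identically zero on any open set. Being analytic, it is non-zero almost everywhere.

Now cover the unit ball, up to arbitrarily small measure, by finitely many relatively compact action-angle charts on which $|\det Z''|$ is bounded below. On each of them
$$
(\kappa\varepsilon^4)^{-1}H(\Psi_0(\varepsilon z))=(\kappa\varepsilon^2)^{-1}H_2+Z+O(\varepsilon),
$$
and the first term is linear in the actions. By the KAM theorem the tori fill each chart up to measure $O(\sqrt\varepsilon)$. Since $\Psi_0$ preserves volume and is tangent to the identity, the density is one.
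\end{proof}

\subsection{Removing one mode}

We return to arbitrary $d$ and fix a valuation. For $K\subset\Gamma^*$ consider quartics
$$
Y=\sum_{k,l,r,s\in K}T_{klrs}\,z_kz_l\bar z_r\bar z_s
$$
with real coefficients $T_{klrs}=T_{lkrs}=T_{rskl}$ that vanish unless $k+l=r+s$. We use three notions.
\begin{itemize}
\item $Y$ is {\it admissible} if all $T_{klrs}$ lie in $\mathcal O$ and $T_{klkl}\equiv1$ for all $k,l$, including $k=l$.
\item A mode $e\in K$ is {\it removable} if $T_{eers}=0$ unless $r=s=e$.
\item A {\it diagonal integral} of $Y$ is a form $L=\sum\ell_kI_k$ commuting with $Y$. Equivalently, $L$ commutes with every monomial of $Y$.
\end{itemize}

\begin{lem}\label{l1}
Let $Y$ be admissible and $e$ removable. Write $z=(z_e,z')$, $A=T_{eeee}$ and $L_e=4\sum_{k\ne e}T_{ekek}I_k$. There are an admissible quartic $Y'$ on $K\setminus\{e\}$ and an analytic symplectic map $\Psi$ near the circle $\{I_e=1,\ z'=0\}$ such that
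\begin{equation}\label{step}
Y\circ\Psi=AI_e^2+I_eL_e(z')+Y'(z')+O(|z'|^5).
\end{equation}
The map $\Psi$ extends holomorphically to $|\mathrm{Im}\,\theta_e|<2$ and preserves every diagonal integral $L$ of $Y$. The forms $L_e$ and $L|_{z_e=0}$ are diagonal integrals of $Y'$.
\end{lem}

\begin{proof}
Use the symplectic coordinates $P=\sum_KI_k$, $\theta=\theta_e$ and $u_k=z_ke^{i\theta}$ for $k\ne e$. Put $U=\sum|u_k|^2$, so that $I_e=P-U$. The function $Y$ does not depend on $\theta$. Since $e$ is removable and $T$ is supported on $k+l=r+s$,
$$
Y=AP^2+P\Lambda+\sqrt P\,(C+\bar C)+Y_0(u)-AU^2-U\Lambda+O(|u|^5).
$$
Here $Y_0=Y|_{z_e=0}$ and, with all indices different from $e$,
$$
\Lambda=\sum\mu_k|u_k|^2,\quad \mu_k=4T_{ekek}-2A,\qquad C=2\sum c_{klr}u_ku_l\bar u_r,\quad c_{klr}=T_{kler}.
$$
Admissibility gives $\mu_k\in2(2-A)+4\m$, where $2-A\equiv1$. Consequently
\begin{equation}\label{div}
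\tfrac12(\mu_k+\mu_l-\mu_r)\equiv1,\qquad \tfrac14(\mu_k+\mu_l+\mu_j-\mu_r)\equiv1
\end{equation}
for all indices. In particular these real numbers are not zero.

Put $\tau_{klr}=2/(\mu_k+\mu_l-\mu_r)\equiv1$ and
$$
\tilde C=\sum\tau_{klr}c_{klr}u_ku_l\bar u_r,\qquad \chi=i\big(\tilde C-\overline{\tilde C}\big).
$$
Then $\{\Lambda,\chi\}=-(C+\bar C)$. The time-one flow of $P^{-1/2}\chi$ removes the cubic terms and adds $\frac12\{C+\bar C,\chi\}$ to the quartic ones. This bracket consists of monomials $uuu\bar u$, their conjugates, and
\begin{equation}\label{G}
G=\sum_{j,k,l,r,s}\big[(\tau_{klj}+\tau_{rsj})c_{klj}c_{rsj}-4(\tau_{jkr}+\tau_{jsl})c_{jkr}c_{jsl}\big]u_ku_l\bar u_r\bar u_s .
\end{equation}
A sum of two $\tau$'s lies in $\m$, because $2\in\m$. The first term in (\ref{G}) is already symmetric under $k\leftrightarrow l$ and $r\leftrightarrow s$, and symmetrizing the second divides it by at most $4$. Hence the symmetric coefficients of $G$ lie in $\m$. They also vanish unless $k+l=r+s$.

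A second flow, generated by $P^{-1}$ times a quartic in $u,\bar u$, removes all quartic monomials that do not commute with $\Lambda$. By (\ref{div}) these include all monomials $uuu\bar u$ and their conjugates. Let $Y'$ be the part of $Y_0+G$ that commutes with $\Lambda$. It contains all terms $|u_k|^2|u_l|^2$ of $Y_0+G$, so it is admissible. Since $L_e=\Lambda+2AU$, we have
$$
AP^2+P\Lambda-AU^2-U\Lambda=AI_e^2+I_eL_e .
$$
Also $Y'(u)=Y'(z')$, and (\ref{step}) follows.

The generators do not depend on $\theta$, so $\Psi$ commutes with shifts of $\theta$. This gives the holomorphic extension. A diagonal integral $L=\ell_eP+\sum(\ell_k-\ell_e)|u_k|^2$ commutes with every monomial of $C$ and $Y_0$. It therefore commutes with both generators and with $Y'$. Finally, $Y'$ commutes with $U$ and $\Lambda$, and so with $L_e$ and $L|_{z_e=0}$.
\end{proof}

We record one consequence of (\ref{G}). In a monomial $g\,u_ku_l\bar u_r$ of $C$ we have $r\ne k,l$, so distinct monomials transform differently under rotations of the phases. The terms of $G$ that depend only on the actions thus come from pairing each monomial with itself. With $\Delta=\mu_k+\mu_l-\mu_r$, the contribution of this monomial is
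\begin{equation}\label{act}
\frac{g^2}{\Delta}(I_kI_l-I_kI_r-I_lI_r)\ \text{ if }k\ne l,\qquad \frac{g^2}{\Delta}(I_k^2-4I_kI_r)\ \text{ if }k=l .
\end{equation}

{\bf Definition.} Let $h$ be a quadratic form on $\R^K$. We say that $Y$ is {\it modelled on} $h$ if for every $\eta>0$ there are $\rho>0$ and an analytic symplectic embedding $\Phi:\{|I|<\rho\}\times\T^K\to\C^K$ with the following properties. The map $\Phi$ has a bounded holomorphic extension to $\{|I|<\rho,\ |\mathrm{Im}\,\theta|<1\}$, and on this domain
\begin{itemize}
\item[(a)] $Y\circ\Phi=(\text{affine function of }I)+h(I)+f$ with $|f|\le\eta\rho^2$;
\item[(b)] $L\circ\Phi=\mathrm{const}+\ell\cdot I$ for every diagonal integral $L=\sum\ell_k|z_k|^2$ of $Y$.
\end{itemize}

Shifted polar coordinates show that $A|z_e|^4$ is modelled on $AI_e^2$. In the same way (\ref{top}) is modelled on its right side. Here (b) holds because the diagonal integrals of (\ref{top}) are the multiples of $J_1+J_2$.

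We shall rescale such charts by
$$
\Phi_\delta(I,\theta)=\delta\,\Phi(I/\delta^2,\theta).
$$
This map is again symplectic, and it satisfies (a) and (b) with the same $\eta$ and with radius $\delta^2\rho$.

\begin{lem}\label{l2}
In Lemma \ref{l1}, if $Y'$ is modelled on $h'$, then $Y$ is modelled on
$$
h=AI_e^2+4I_e\sum_{k\ne e}T_{ekek}I_k+h' .
$$
\end{lem}

\begin{proof}
Take $\Phi'$ and $\rho'$ for $Y'$ with error $\eta/2$. For small $\delta$ put $\rho=\delta^2\rho'$ and
$$
\Phi(I,\theta)=\Psi\big(\sqrt{1+I_e}\,e^{-i\theta_e},\ \Phi'_\delta(I',\theta')\big).
$$
By property (b) for $Y'$, we have $L_e\circ\Phi'_\delta=\mathrm{const}+4\sum T_{ekek}I_k$. So (\ref{step}) gives (a) with $|f|\le\frac\eta2\rho^2+O(\delta^5)$. As $\rho^2=\delta^4\rho'^2$, this is at most $\eta\rho^2$ for small $\delta$. Property (b) for $Y$ follows from the last two assertions of Lemma \ref{l1}.
\end{proof}

\begin{lem}\label{l3}
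If the quartic $Z$ in (\ref{Z}) is modelled on a non-degenerate form $h$, then the KAM tori of $H$ have positive density.
\end{lem}

\begin{proof}
Apply the KAM theorem to $h$ with $D=\{|J|<\frac12\}$, $r=\frac12$ and $s=1$. Fix $\eta$ so small that perturbations of size $2\eta$ leave at least half of $D\times\T^N$ filled by tori, and take the corresponding $\Phi$ and $\rho$. The form $H_2$ is a diagonal integral of $Z$. So with $I=\varepsilon^2\rho J$ we get
$$
(\kappa\varepsilon^4\rho^2)^{-1}H\circ\Psi_0\circ\Phi_\varepsilon=\mathrm{const}+\beta_\varepsilon\cdot J+h(J)+f_\varepsilon,\qquad |f_\varepsilon|\le\eta+O(\varepsilon).
$$
These rescalings change the flow only by a constant time factor. For every small $\varepsilon$ we obtain tori of total volume at least $\frac12(2\pi\rho\varepsilon^2)^N$ inside a ball of radius $O(\varepsilon)$.
\end{proof}

\subsection{Lattices without progressions}

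Call $\Gamma$ {\it progression-free} if $\lambda_r=\lambda_s=\lambda_k$ and $r+s=2k$ imply $r=s=k$.

\begin{prop}\label{pr3}
If $\Gamma$ is progression-free and $v(a)<0$ for some valuation, then the KAM tori have positive density.
\end{prop}

\begin{proof}
We have $w_k^{-4}=1+\lambda_k/a\equiv1$. The residue field has characteristic two, so $w_k\equiv1$ and $Z$ is admissible. The mode $0$ is removable, since $\omega_0<\omega_k$ for $k\ne0$. We remove it first.

By Lemma \ref{l1}, the resulting quartic and all later ones commute with the restrictions of $H_2$ and of $L_0=4\omega_0\sum I_k/\omega_k$. Their monomials therefore satisfy both
$$
\omega_k+\omega_l=\omega_r+\omega_s\qquad\text{and}\qquad \omega_k^{-1}+\omega_l^{-1}=\omega_r^{-1}+\omega_s^{-1}.
$$
Hence $\omega_k\omega_l=\omega_r\omega_s$, and so
\begin{equation}\label{shell}
\{\omega_k,\omega_l\}=\{\omega_r,\omega_s\}.
\end{equation}
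Thus the first step destroys all accidental resonances. As $\Gamma$ is progression-free, (\ref{shell}) makes every remaining mode removable at every later stage.

Remove the modes in any order until one is left. By Lemma \ref{l2}, $Z$ is modelled on a form whose symmetric matrix has diagonal entries $T_{eeee}\equiv1$ and off-diagonal entries $2T_{ekek}\equiv0$. Each entry is taken from the admissible quartic of the corresponding stage. The determinant is $\equiv1$, hence non-zero, and Lemma \ref{l3} applies.
\end{proof}

\subsection{Chains with accidental resonances}

\begin{proof}[Proof of Theorem \ref{th1}]
By Theorem \ref{th2} we may assume $a\in E_n$. Then $v(a)<0$ by Proposition \ref{pr1}. In a chain, $\lambda_r=\lambda_k$ means $r=\pm k$. So the only non-trivial progressions are $k=\pm\frac\pi2$, $r=s=-k$. If $4\nmid n$, Proposition \ref{pr3} completes the proof.

Let $4\mid n$. Remove the mode $0$ as in Proposition \ref{pr3}. Afterwards (\ref{shell}) holds, and every mode other than $\pm\frac\pi2$ is removable. The only obstruction for $\pm\frac\pi2$ is the term $\mathrm{Re}\,z_+^2\bar z_-^2$. In this first step the monomials of $C$ correspond to the triads, and the set of triads is invariant under $k\mapsto-k$. There are two cases.

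\vspace{1ex}
{\it Case 1: some triad contains $\frac\pi2$.} If there is a triad $(\frac\pi2,s;\frac\pi2+s)$, put $e=\frac\pi2+s$. Otherwise take a triad $(e,s;\frac\pi2)$. By Proposition \ref{pr1}(ii), $e\in(0,\pi)\setminus\{\frac\pi2\}$. By the same statement, exactly one triad contains both $e$ and $\frac\pi2$, up to the order of its first two entries, and none contains both $e$ and $-\frac\pi2$.

By (\ref{act}), the first step changes the coefficient of $I_eI_+$ and leaves that of $I_eI_-$ unchanged. These coefficients were equal before, so now they differ. Remove $e$ second. The form $L_e$ has different coefficients at $I_+$ and $I_-$, and all later quartics commute with its restrictions. They therefore do not contain $z_+^2\bar z_-^2$. All remaining modes are removable, and we finish as in Proposition \ref{pr3}.

\vspace{1ex}
{\it Case 2: no triad contains $\pm\frac\pi2$.} Then $C$ and $G$ do not involve $u_\pm$ in the first step. By (\ref{shell}) and $k+l=r+s$, the terms involving $z_\pm$ after this step are (\ref{top}) and $4w^2w_k^2I_k(I_++I_-)$ for $k\ne\pm\frac\pi2$.

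Remove all modes other than $\pm\frac\pi2$. At each step $C$ does not involve $u_\pm$, and $\mu_+=\mu_-$, so these terms persist unchanged. The last quartic is (\ref{top}). Hence $Z$ is modelled on a form $h$. If we use $J_1+J_2$ and $J_1-J_2$ as the last two variables, the matrix of $h$ is again congruent to the identity. Lemma \ref{l3} applies.
\end{proof}

\subsection{Higher dimensions}

\begin{lem}\label{l4}
If every prime factor of $N$ exceeds $4^d$, then $\Gamma$ is progression-free.
\end{lem}

\begin{proof}
We use Mann's theorem \cite{Mann}. It states that if an integer combination of $j$ roots of unity vanishes and no proper subsum does, then the order of the ratio of any two of them divides the product of the primes $\le j$.

The equality $\lambda_r=\lambda_k$ is a relation among at most $4d\le4^d$ roots of unity of order dividing $N$. By Mann's theorem it becomes trivial once equal roots are collected. So the multisets $\{\pm r_i\}$ and $\{\pm k_i\}$ coincide, and $r=gk$ for a signed permutation matrix $g$. Likewise $s=g'k$. The condition $r+s=2k$ reads $Bk=0$, where $B=2\,\mathrm{Id}-g-g'$.

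For a real vector $x$, the equality $Bx=0$ forces $gx=x$, by strict convexity of the Euclidean norm. So the rows of $\mathrm{Id}-g$ lie in the row space of $B$. If $B=0$ we are done. Otherwise let $m$ be a non-zero minor of $B$ of maximal size. By Cramer's rule the rows of $m(\mathrm{Id}-g)$ are integer combinations of the rows of $B$, and so $m(k-gk)=0$.

Each row of $B$ has $\ell^1$-norm at most $4$, so $|m|\le4^d$ and $m$ is prime to $N$. Since $N(k-gk)=0$ too, we get $r=k$, and then $s=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
If $a$ is transcendental, or rational with even denominator, Lemma \ref{l4} and Proposition \ref{pr3} apply. It remains to show that only finitely many masses can fail.

Fix a transcendental $a_0>0$ and carry out the construction of Proposition \ref{pr3} at $a=a_0$. All coefficients are obtained by rational operations from the $w_k$. The construction depends only on which of finitely many such expressions vanish. These are the combinations $w_k^{-2}+w_l^{-2}-w_r^{-2}-w_s^{-2}$, the coefficients and divisors at each stage, and the final determinant. Admissibility was used only to show that the divisors (\ref{div}) and the determinant are non-zero.

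Each of these expressions is a quotient of analytic functions of $a\in(0,\infty)$ and is algebraic over $\Q(a)$. So it either vanishes identically, or has finitely many zeros and poles, all of them algebraic numbers. Outside the union of these finite sets, the same expressions vanish as at $a_0$. The construction then goes through unchanged, and Lemma \ref{l3} applies.
\end{proof}

\section{Concluding remarks}

Every periodic KG chain with $b\ne0$ has KAM tori of positive density, and at least for $a\notin E_n$ the density is one. For $a\in E_n$ our tori lie in a narrow cone in which the amplitudes of the modes have very different sizes. We do not know whether the density is one for these masses, or whether the normal form is integrable there. None of our estimates is uniform in $N$.

For $d\ge2$ the condition on the prime factors serves only to exclude progressions. The proof of Theorem \ref{th3} applies to every progression-free box. A progression adds a term $u_ru_s$ to the quadratic part in Lemma \ref{l1}, and ellipticity then depends on a real inequality that a valuation cannot decide. Such boxes, and the finitely many masses excluded in Theorem \ref{th3}, remain open.

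Theorems \ref{th1} and \ref{th3} persist if a term $\gamma x^3/3$ is added to $V$, with $|\gamma|$ small in terms of $a$, $b$ and $\Gamma$. Indeed, $\omega_{k+l}<\omega_k+\omega_l$ excludes third order resonances, so the cubic term changes $Z$ by $\gamma^2$ times a fixed quartic. In any one of the charts used above, this is absorbed into the perturbation allowed by the KAM theorem.

\appendix

\section{Kolmogorov's condition for a quartet}

Here we prove Proposition \ref{pr2}. We express the derivatives of the non-trivial action as elliptic integrals. We then continue them analytically to a nodal curve, where the Hessian determinant has an explicit singularity.

\vspace{1ex}
{\bf Step 1: reduction.} Put $\alpha=w_k^2$ and $\alpha'=w_{k'}^2$. Define $X,X',y,y'$, and then $\xi,\ell$, by
\begin{align*}
X&=x_k+x_{-k}, & y&=x_k-x_{-k}=\alpha(2\xi+\ell),\\
X'&=x_{k'}+x_{-k'}, & y'&=x_{k'}-x_{-k'}=\alpha'(2\xi-\ell).
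\end{align*}
The variable $\xi$ is conjugate to $\varphi=\theta_k+\theta_{k'}-\theta_{-k}-\theta_{-k'}$. By (\ref{Qk}),
$$
F:=Q_k+\sigma M_k^2=q+R\cos\varphi,
$$
where
$$
q=\sigma(X+X')^2-\tfrac12(X^2+X'^2+y^2+y'^2),\qquad R^2=4(X^2-y^2)(X'^2-y'^2).
$$
The functions $F$ and $c=(X,X',\ell)$ are independent commuting integrals with compact common level sets.

Almost every point lies on a regular torus that avoids the coordinate hyperplanes. Such a torus projects to a closed curve $\gamma$ on the level $F=E$ in the $(\xi,\varphi)$ cylinder. Up to a linear change, the actions are $c$ and
$$
J(E,c)=\frac1{2\pi}\oint_\gamma\xi\,d\varphi .
$$
The Hessians of $E(J,c)$ and $J(E,c)$ degenerate at the same points, namely where their common graph has zero Gauss curvature. So it suffices to show that $\det J''$, taken in the four variables $(E,c)$, does not vanish on an open set.

Put $W=R\sin\varphi=\dot\xi$. Then $\gamma$ defines a cycle on the curve
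$$
W^2=\Pi(\xi):=R^2-(E-q)^2 .
$$
Differentiating $\cos\varphi=(E-q)/R$ at fixed $\xi$ gives, for $p\in\{E,X,X',\ell\}$,
\begin{equation}\label{per}
\partial_pJ=\frac1{2\pi}\oint_\gamma\Big[\partial_p(E-q)-(E-q)\frac{\partial_p(R^2)}{2R^2}\Big]\frac{d\xi}{W}.
\end{equation}
In particular $\oint_\gamma d\xi/W$ is the period of the reduced motion, so it is not zero.

As a polynomial in $y,y'$, $\Pi$ is the sum of $4y^2y'^2-\frac14(y^2+y'^2)^2$ and terms of degree at most two. This quartic form has four distinct linear factors. Hence for $\ell\ne0$ the degree of $\Pi$ in $\xi$ is a constant, equal to $3$ or $4$.

Let $\mathcal U\subset\C^4$ be the Zariski open set of $(E,c)$ where $\ell\ne0$ and all roots of $\Pi R^2$ are simple. Step 2 shows that it is non-empty, so it is connected and meets every real open set. Over $\mathcal U$ the curves have genus one. Transporting $\gamma$ away from the poles in (\ref{per}) continues $\partial_pJ$ analytically along every path in $\mathcal U$. It is enough to find one continuation with $\det J''\not\equiv0$.

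\vspace{1ex}
{\bf Step 2: a nodal curve.} Let $\epsilon=\pm1$ and $X,X'>0$. At $\cos\varphi=\epsilon$ and near $\xi=\ell=0$,
$$
F=F_0-\beta(2\xi+\ell)^2-\beta'(2\xi-\ell)^2+O\big((|\xi|+|\ell|)^4\big),
$$
where
\begin{gather*}
F_0=\sigma(X+X')^2-\tfrac12(X^2+X'^2)+2\epsilon XX',\\
\beta=\alpha^2\big(\tfrac12+\epsilon X'/X\big),\qquad \beta'=\alpha'^2\big(\tfrac12+\epsilon X/X'\big).
\end{gather*}
The Hessian of $F_0$ has eigenvalues $4\sigma+2\epsilon-1$ and $-2\epsilon-1$. Choose $\epsilon$ so that both are non-zero. Choose $X/X'$ generic, so that $\beta\beta'(\beta+\beta')\ne0$. For small $\ell$ the function $F$ then has a non-degenerate critical point in $(\xi,\varphi)$, with critical value
$$
E_*(c)=F_0-\frac{4\beta\beta'}{\beta+\beta'}\,\ell^2+O(\ell^4).
$$
Thus $\det E_*''\ne0$ at $\ell=0$.

At $\ell=0$ and $E=E_*$ we have $\Pi=\pi_4\xi^4+\pi_2\xi^2$ with $\pi_2\ne0$. For generic $X/X'$ the four roots of $R^2$ are distinct. They are not roots of $\Pi$, because at these roots $E_*-q$ equals
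$$
2\epsilon XX'+\tfrac12(1+\alpha'^2/\alpha^2)X^2\qquad\text{or}\qquad 2\epsilon XX'+\tfrac12(1+\alpha^2/\alpha'^2)X'^2 .
$$
Now fix a nearby $c_0$ with $\ell\ne0$. Then $\det E_*''(c_0)\ne0$, and at $p_0=(E_*(c_0),c_0)$ the polynomial $\Pi R^2$ has one double root and otherwise simple roots. The double root splits when $t:=E-E_*(c)$ is small and non-zero.

Let $\delta$ be the vanishing cycle and $J_\delta=\frac1{2\pi}\oint_\delta\xi\,d\varphi$. By the Morse lemma with parameters, $J_\delta=tu$ with $u$ holomorphic near $p_0$ and $u(p_0)\ne0$. Suppose that a continuation of $\gamma$ has intersection number $\nu$ with $\delta$. The Picard-Lefschetz formula \cite{AGV} gives
\begin{equation}\label{PL}
\partial_pJ=\pm\frac{\nu}{2\pi i}\,\log t\ \partial_pJ_\delta+\text{holomorphic}.
\end{equation}

\vspace{1ex}
{\bf Step 3: some continuation has $\nu\ne0$.} Suppose not. In the homology of the compact curve, $\gamma$ is non-zero and $\delta$ is primitive, since both have non-zero periods of $d\xi/W$ and $\delta$ is a simple loop. Every continuation of $\gamma$ to the vicinity of $p_0$ is then a non-zero multiple of $\delta$. So the monodromy over $\mathcal U$ preserves $\pm\delta$.

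Complete $\delta$ to a basis $\delta,\delta'$. The ratio $\oint_{\delta'}\frac{d\xi}W\big/\oint_\delta\frac{d\xi}W$ changes only by integers under monodromy. Its imaginary part is therefore a single-valued harmonic function of constant sign on the complex line $c=c_0$ with finitely many points removed. Such a function is constant. But by (\ref{PL}), applied to $\delta'$, it is unbounded as $t\to0$. This is a contradiction.

\vspace{1ex}
{\bf Step 4: the determinant.} Take a continuation with $\nu\ne0$, and let $t\to0$ along a ray in the line $c=c_0$. Differentiating (\ref{PL}) gives
$$
J''=\pm\frac{\nu}{2\pi i}\Big[\frac ut\,dt\otimes dt+\log t\;J_\delta''\Big]+O(1).
$$
Use the basis formed by $\partial_E$ and the three vectors $\partial_{c_i}+(\partial_{c_i}E_*)\partial_E$, which span $\ker dt$. On $\ker dt$ we have $J_\delta''=-uE_*''+O(t)$. So the first diagonal entry of $J''$ has exact order $1/t$, all other entries are $O(|\log t|)$, and
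$$
\det J''\sim\mathrm{const}\cdot\frac{(\log t)^3}{t}\,\det E_*''(c_0)
$$
with a non-zero constant. Hence $\det J''\not\equiv0$, and Proposition \ref{pr2} follows. $\hfill\blacksquare$

\end{document}
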